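\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arctanh}{arctanh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ran}{Ran}

\title[Asymptotic stability on star graphs]{Asymptotic Stability of Stationary States of the Cubic NLS on Star Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the focusing cubic Schr\"odinger equation on a star graph with $N\ge2$ edges and an attractive $\delta$ vertex of any strength $\alpha<0$. The $N$ tail state is known to be orbitally stable at every frequency $\om>\alpha^2/N^2$. We prove that, for $\om$ outside a discrete set, it is asymptotically stable, locally in space, under all small perturbations in the energy space. No symmetry, spatial decay or spectral hypothesis is assumed. Below $236\,\alpha^2/N^2$ the only frequency left out is $(3+\sqrt5)\alpha^2/N^2$, where an internal mode of multiplicity $N-1$ appears. As $\om$ grows, this mode is coupled to radiation at higher and higher order. We prove the Fermi golden rule at every order, with at most finitely many exceptional frequencies for each order, by using the Lax pair on the single edges.
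\end{abstract}

\maketitle

\section{Introduction}

The nonlinear Schr\"odinger equation (NLS) on a graph models light in branched waveguides and condensates in branched traps. An attractive junction can hold a soliton, and one would like to know whether a trapped soliton, once disturbed, sheds the disturbance along the edges and comes back to rest.

Adami, Cacciapuoti, Finco and Noja \cite{ACFN} found the stationary states on a star graph with a $\delta$ vertex and nonlinearity $|\psi|^{2\mu}\psi$. They showed that the symmetric one, the $N$ tail state, is orbitally stable when $\mu\le2$ and the vertex is attractive enough (see also \cite{ACFN3}). For $\mu<2$ the restriction on the vertex was removed in \cite{ACFN4}, and the instability of the excited states is studied in \cite{AG,K}. Asymptotic stability was posed as a problem in \cite{ACFN} and in \cite{Noja}.

On star graphs, Li and Zhao \cite{LZ} addressed it for a Kirchhoff vertex and special nonlinearities. For an attractive vertex the results we know of concern the line, $N=2$. Deift and Park \cite{DP} treated the cubic equation with even, localized data, which is an integrable problem. Small solitons were treated by Masaki, Murphy and Segata \cite{MMS1} and, for a class of nonlinearities containing the cubic one, by Cuccagna and Maeda \cite{CM1}. Larger solitons were treated in \cite{MMS2}, for $\mu>2$ and localized data, under the hypothesis that the linearization has no internal modes and no resonances.

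Here we prove asymptotic stability for the cubic equation, for every $N\ge2$, every $\alpha<0$ and all frequencies outside a discrete set (Theorem \ref{th2}). The solitons may be arbitrarily large, and the perturbation is only required to be small in $H^1$. To our knowledge this is new also for $N=2$. The main difficulty is an internal mode whose frequency, relative to that of the soliton, tends to zero for large solitons. Its damping depends on a nonlinear Fermi golden rule \cite{Sigal} of arbitrarily high order. Such a condition is usually taken as a hypothesis (see \cite{Gang} for its structure). We prove it in Theorem \ref{th1}.

The passage from Theorem \ref{th1} to Theorem \ref{th2} adapts known ideas. We use the virial inequality of Kowalczyk, Martel and Mu\~noz \cite{KMM}, and a golden rule functional like that of Martel \cite{Martel}. From Cuccagna and Maeda we take the refined profiles \cite{CM2} and the combination of a virial inequality with a smoothing estimate for the truncated equation \cite{CM3}. All the estimates needed on the graph are proved below.

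Let $\GG$ consist of $N\ge2$ half lines with a common origin. The energy space $\EE$ consists of the functions $\Psi=(\psi_1,\dots,\psi_N)$ that are $H^1$ on each edge and continuous at the vertex. Integrals without limits are over $\GG$. The Hamiltonian $H_\alpha$ acts as $-d^2/dx^2$ on the edgewise $H^2$ functions such that
\begin{equation}\label{vertex}
\psi_1(0)=\dots=\psi_N(0),\qquad \sum_{j=1}^N\psi_j'(0)=\alpha\psi_1(0).
\end{equation}
We take $\alpha<0$ and consider
\begin{equation}\label{nls}
i\partial_t\Psi=H_\alpha\Psi-|\Psi|^2\Psi .
\end{equation}
Each datum in $\EE$ gives a unique solution in $C(\R,\EE)\cap C^1(\R,\EE^*)$, and the mass $\|\Psi\|_2^2$ is conserved \cite{ACFN3}.

\section{Stationary states and linearization}

For $\om>\om_0:=\alpha^2/N^2$ the $N$ tail state is given on every edge by
\[
\Psi^0_\om(x)=\sqrt{2\om}\,\sech\Big(\sqrt\om\,x+\arctanh\frac{|\alpha|}{N\sqrt\om}\Big),
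\]
and $e^{i\om t}\Psi^0_\om$ solves \eqref{nls}. We shall use its orbital stability (\cite[Theorem 1]{ACFN4} for $N\ge3$, \cite{FOO} for $N=2$): for every $\om>\om_0$ and $\ve>0$ there is $\delta>0$ such that
\begin{equation}\label{orbital}
\|\Psi(0)-\Psi^0_\om\|_{H^1}<\delta\quad\Longrightarrow\quad
\sup_{t\in\R}\inf_{\theta\in\R}\|\Psi(t)-e^{i\theta}\Psi^0_\om\|_{H^1}<\ve .
\end{equation}

Fix a frequency $\om_*>\om_0$ and set
\[
\Psi(t,x)=\sqrt{2\om_*}\,u(\om_*t,\sqrt{\om_*}\,x),\qquad
\tau=\frac{|\alpha|}{N\sqrt{\om_*}}\in(0,1),\qquad \beta=1-\tau^2 .
\]
Then $iu_t=Hu-\FF(u)$, with $H=H_{-N\tau}$ and $\FF(u)=2|u|^2u$. The stationary states become
\[
Q_\om=\sqrt\om\,\sech\big(\sqrt\om\,x+\arctanh(\tau/\sqrt\om)\big),\qquad \|Q_\om\|_2^2=N(\sqrt\om-\tau),
\]
and the one under study is $Q=Q_1$. With $T=-Q'/Q$ we have $T'=Q^2=1-T^2$, $T(0)=\tau$ and $Q(0)^2=\beta$.

Write $\vec\eta=(\eta,\bar\eta)$, and let $\sigma_1,\sigma_3$ be the Pauli matrices. The linearization around $e^{i\om t}Q_\om$ is $i\vec\eta_t=\LL_\om\vec\eta$, where
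\[
\LL_\om=\sigma_3(H+\om)+V_\om,\qquad V_\om=Q_\om^2\begin{pmatrix}-4&-2\\2&4\end{pmatrix}.
\]
We omit the index when $\om=1$. One has $\LL^*=\sigma_3\LL\sigma_3$ and $\sigma_1\LL=-\LL\sigma_1$, and the essential spectrum is $\R\setminus(-1,1)$.

Given $E\in\C$, let
\[
\ka^2=1-E,\qquad \nu^2=1+E,\qquad \re\ka\ge0,\quad\re\nu\ge0 .
\]
On an edge, $\LL f=Ef$ has the two independent solutions $f_\ka$ and $\sigma_1f_\nu$, where
\[
f_\ka=e^{-\ka x}\big((\ka+T)^2,\,-Q^2\big),
\]
as one checks by substitution. These solutions go back to Kaup \cite{Kaup}, and were used for a weak $\delta$ potential on the line in \cite{HZ}. A \emph{Jost combination} is a function on $\GG$ that on each edge is a linear combination of $f_\ka$ and $\sigma_1f_\nu$. Set
\[
\tau_1=\frac{\sqrt{10}-\sqrt2}{4},\qquad s=\sqrt{4-3\tau^2}-\tau,\qquad
\la=\frac s2\sqrt{4-s^2}\quad(\tau\le\tau_1).
\]

\begin{lemma}\label{jost}
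The vertex conditions form a regular $2N\times2N$ system for the coefficients of a Jost combination, except when $E=0$, or when $\tau\le\tau_1$ and $E=\pm\la$.
\end{lemma}

\begin{proof}
Split a function on $\GG$ into its mean over the edges and a part with zero sum. The vertex conditions become $f'(0)+\tau f(0)=0$ for the first and $f(0)=0$ for the second. On $(f_\ka,\sigma_1f_\nu)$ they give, respectively, the matrices
\[
\begin{pmatrix}(\ka+\tau)(\beta+E)&\beta(\nu+\tau)\\ \beta(\ka+\tau)&(\nu+\tau)(\beta-E)\end{pmatrix},
\qquad
\begin{pmatrix}(\ka+\tau)^2&-\beta\\-\beta&(\nu+\tau)^2\end{pmatrix}.
\]
Their determinants are
\begin{equation}\label{dets}
-E^2(\ka+\tau)(\nu+\tau),\qquad (\ka+\tau)^2(\nu+\tau)^2-\beta^2 .
\end{equation}
Both $\ka+\tau$ and $\nu+\tau$ have positive real part. So the first determinant vanishes only at $E=0$, and the second only if $(\ka+\tau)(\nu+\tau)=\beta$. Since $\ka^2+\nu^2=2$, this equation reads $(\ka+\nu+\tau)^2=4-3\tau^2$, that is, $\ka+\nu=s$. Then $\ka$ and $\nu$ are the real numbers $(s\pm\sqrt{4-s^2})/2$. They are both nonnegative exactly when $s\ge\sqrt2$, that is $\tau\le\tau_1$, and then $E=(\nu^2-\ka^2)/2=\pm\la$.
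\end{proof}

As $\tau$ goes from $0$ to $\tau_1$, $\la$ increases from $0$ to $1$. It equals $1/n$ at
\[
\tau_n=\frac{\sqrt{16-3s_n^2}-s_n}{4},\qquad s_n=\sqrt{1+1/n}+\sqrt{1-1/n}.
\]
The corresponding frequencies $\om_n=\om_0/\tau_n^2$ increase to infinity, and
\[
\om_1=(3+\sqrt5)\,\om_0,\qquad \om_2\approx236.8\,\om_0 .
\]
Put $\tau_0=1$. \emph{From now on $n\ge1$ is such that $\tau_n<\tau<\tau_{n-1}$}, that is, $\om_{n-1}<\om_*<\om_n$. For $n\ge2$ this means $(n-1)\la<1<n\la$.

Off the essential spectrum the $L^2$ solutions of $\LL f=Ef$ are Jost combinations, so Lemma \ref{jost} and its proof give the discrete spectrum. The kernel is spanned by $\sigma_3\vec Q$, and $\LL\partial_\om\vec Q=-\sigma_3\vec Q$. The chain stops there, because $\LL^*\vec Q=0$ and $\partial_\om\|Q_\om\|_2^2\ne0$.

For $n\ge2$ the eigenspace of $\la$ is $\{z\xi:z\in\ZZ\}$, where $z\xi=(z_1\xi,\dots,z_N\xi)$ and
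\[
\ZZ=\Big\{z\in\C^N:\sum_jz_j=0\Big\},\qquad \xi=(\nu+\tau)^2f_\ka+\beta\sigma_1f_\nu\quad(E=\la).
\]
The function $\xi$ is real, $\xi(0)=0$, and $\sigma_1\xi$ corresponds to $-\la$. On the half line with Dirichlet condition, $L_+=-d^2/dx^2+1-6Q^2$ is positive, since it annihilates $-Q'$, which is positive on $[0,\infty)$. Hence $\la\langle\sigma_3\xi,\xi\rangle=\langle\sigma_3\LL\xi,\xi\rangle\ge\langle L_+\xi,\xi\rangle>0$, and the eigenvalues $\pm\la$ are semisimple. By scaling we obtain $\la_\om$ and $\xi_\om$, smooth in $\om$ near $1$. For $n=1$ we set $\ZZ=\{0\}$ and $\la=0$, so that all terms containing $z$ are absent.

Let $\gamma=\frac13\sqrt{1-(n-1)\la}$ and
\[
Y=\{f:e^{2\gamma x}f\in L^2\},\qquad Y^2=\{f\in D(H):f,f',f''\in Y\}.
\]
We denote by $\Pi$ the Riesz projection of $\LL$ on its discrete spectrum. The ranges of $\Pi$ and $\Pi^*$ lie in $Y^2$. The next bound is the only linear estimate we need.

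\begin{lemma}\label{apriori}
For all $E\in\R$ and all $f\in D(\LL)$ with bounded support,
\[
\|e^{-\gamma x}f\|_2\le C\big(\|(\LL-E)f\|_1+\|\Pi f\|_2\big),
\]
where $C$ depends neither on $E$ nor on the support.
\end{lemma}

\begin{proof}
Write $f=(f^+,f^-)$ and $h=\sigma_3((\LL-E)f-Vf)$. Then $-(f^+)''+\ka^2f^+=h^+$, and since the support is bounded we have on every edge
\begin{gather}
(f^+)'(x)+\ka f^+(x)=\int_x^\infty e^{-\ka(y-x)}h^+(y)\,dy,\label{rad}\\
f^+(x)=f^+(0)e^{-\ka x}+\int_0^\infty\frac{e^{-\ka|x-y|}-e^{-\ka(x+y)}}{2\ka}\,h^+(y)\,dy .\label{green}
\end{gather}
The last kernel, defined by continuity at $\ka=0$, is bounded by $\min(x,|\ka|^{-1})$. The same formulas hold for $f^-$ with $\nu$. Summing \eqref{rad} at $x=0$ over the edges gives $N|\ka-\tau||f^+(0)|\le\|h\|_1$. So for large $|E|$ we get $\|f\|_\infty\le C|E|^{-1/2}\|h\|_1$, and $Vf$ can be absorbed in the left side.

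If the lemma is false, there are therefore $E_k\to E$ and $f_k$ with $\|e^{-\gamma x}f_k\|_2=1$ for which the right side tends to zero. We may assume that $\ka_k\to\ka$ and $\nu_k\to\nu$. The $h_k$ are bounded in $L^1$. By \eqref{green} the $f_k(0)$ are bounded, and then $|f_k|+|f_k'|\le C(1+x)$. Along a subsequence $f_k\to f$ locally uniformly and $h_k\to-\sigma_3Vf$ in $L^1$, and by \eqref{rad} the derivatives converge locally uniformly too. The limit solves $\LL f=Ef$ with the vertex conditions, and $\|e^{-\gamma x}f\|_2=1$, $\Pi f=0$. Moreover, on each edge,
\begin{equation}\label{outgoing}
|f|\le C(1+x),\qquad (f^+)'+\ka f^+\to0,\quad (f^-)'+\nu f^-\to0\quad(x\to\infty).
\end{equation}

Any solution on an edge with the properties \eqref{outgoing} satisfies \eqref{rad} with $h=-\sigma_3Vf$. If it vanishes at a point $x_1$, then $|f(x)|\le C(x-x_1)\int_{x_1}^\infty Q^2|f|$ for $x\ge x_1$, which forces $f=0$ when $x_1$ is large. These solutions thus form a space of dimension at most two, and $f_\ka,\sigma_1f_\nu$ span it. By Lemma \ref{jost} our limit is an eigenfunction with eigenvalue $0$ or $\pm\la$. This contradicts $\Pi f=0$.
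\end{proof}

\section{Internal modes and the Fermi golden rule}

We first attach to the stationary state all the harmonics of the internal mode that do not reach the essential spectrum. We look for a profile $\Phi(\om,z)$ such that $e^{i\theta}\Phi$ is an approximate solution when $\dot\theta=\Theta(\om,z)$, $\dot\om=\Omega(\om,z)$ and $\dot z=Z(\om,z)$. With $D_z$ the real differential, the error is
\begin{equation}\label{residual}
R=(H+\Theta)\Phi-\FF(\Phi)-i\Omega\,\partial_\om\Phi-iD_z\Phi[Z].
\end{equation}
For $n=1$ we take $\Phi=Q_\om$, $\Theta=\om$ and $\Omega=0$, so that $R=0$. In the rest of this section $n\ge2$. A monomial of degree $k$ in $z$ and degree $l$ in $\bar z$ is said to have \emph{weight} $k-l$.

\begin{lemma}\label{profile}
There are polynomials $\Phi,\Theta,\Omega,Z$ in $(z,\bar z)$ of degree at most $n$, with values in $Y^2,\R,\R,\ZZ$ and smooth in $\om$ near $1$, such that, up to terms of degree at least two,
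\[
\vec\Phi=\vec Q_\om+z\xi_\om+\bar z\sigma_1\xi_\om,\qquad\Theta=\om,\qquad\Omega=0,\qquad Z=-i\la_\om z .
\]
Here $\Theta$ and $\Omega$ have weight $0$, $Z$ has weight $1$, and $\Phi$ has no terms of weight $\pm n$. Moreover
\begin{equation}\label{G}
\sigma_3\vec R=G_\om(z)-\sigma_1\overline{G_\om(z)}+O_Y(|z|^{n+1}),
\end{equation}
where $G_\om$ is a $Y$-valued holomorphic homogeneous polynomial of degree $n$.
\end{lemma}

\begin{proof}
The displayed terms cancel the parts of $R$ of degree $0$ and $1$. Adding terms $\Phi_d,\Theta_d,\Omega_d,Z_d$ of degree $d\ge2$ does not affect lower degrees. In degree $d$ it changes $\sigma_3\vec R$ by
\[
\sum_m(\LL_\om-m\la_\om)\vec\Phi_{d,m}+\Theta_d\sigma_3\vec Q_\om-i\Omega_d\partial_\om\vec Q_\om-iZ_d\xi_\om-i\bar Z_d\sigma_1\xi_\om ,
\]
where $\vec\Phi_{d,m}$ is the part of $\vec\Phi_d$ of weight $m$. For $2\le|m|\le n-1$ the operator $\LL_\om-m\la_\om$ is invertible. For $m=0,\pm1$ the additional terms span the generalized eigenspace of $m\la_\om$, and we require $\vec\Phi_{d,m}$ to lie in its spectral complement. Thus every error of weight $|m|\le n-1$ can be cancelled, in a unique way.

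The solution lies in $Y^2$. Indeed $V_\om$ maps $L^2$ into $Y$, and the free Green functions decay with rate at least $(\om-|m|\la_\om)^{1/2}>2\gamma$. It is smooth in $\om$, since we invert a smooth family of isomorphisms. The map $f\mapsto\sigma_1\bar f$ anticommutes with $\LL_\om$ and changes the sign of $\sigma_3\vec R$. By uniqueness, then, $\Theta_d$ and $\Omega_d$ are real, and the terms of opposite weights are conjugate as required. After the steps $d=2,\dots,n$, only the weights $\pm n$ in degree $n$ and the terms of higher degree remain.
\end{proof}

Let $E=n\la$, $k=\sqrt{n\la-1}$ and $\ka=ik$. For $l=1,\dots,N$ take the function equal to $f_{-ik}$ on the edge $l$ and to zero elsewhere. By Lemma \ref{jost} we can add to it a Jost combination so that the sum $g_l$ satisfies the vertex conditions. Then $g_l$ is bounded and $\LL g_l=n\la g_l$. The operator $\LL$ is symmetric for the bilinear form $[f,g]=\int f\cdot\sigma_3g$. We put
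\[
\Gamma(z)=\big([G(z),g_1],\dots,[G(z),g_N]\big).
\]
The \emph{Fermi golden rule} is the condition
\begin{equation}\label{fgr}
\Gamma(z)\ne0\quad\text{for every }z\in\ZZ\setminus\{0\}.
\end{equation}

\begin{theorem}\label{th1}
Let $N\ge2$. For $n=2$, condition \eqref{fgr} holds for every $\tau\in(\tau_2,\tau_1)$. For $n\ge3$, it holds for every $\tau\in(\tau_n,\tau_{n-1})$ outside a finite, possibly empty, set of algebraic numbers.
\end{theorem}

\begin{proof}
Suppose that $\Gamma(z)=0$ for some $z\ne0$. We turn this into an algebraic system for the values at the vertex.

\smallskip
\emph{Step 1: a formal solution without radiation.}
On each edge the equation $(\LL-n\la)f=-G(z)$ has a solution that is $O(e^{-\gamma x})$ together with its derivatives. Near infinity it is obtained by contraction, using the Volterra kernel $k^{-1}\sin k(x-y)$, $y>x$, for the first component and the kernel $e^{-\nu|x-y|}/2\nu$ for the second. Adding a Jost combination we meet the vertex conditions. The result behaves like $(e_je^{-ikx},0)$ on the edge $j$, for some constants $e_j$. By Green's formula $\Gamma_l(z)$ is a Wronskian at infinity, equal to a nonzero multiple of $e_l$. Hence all $e_l$ vanish and $f$ decays exponentially.

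Evaluate at $wz$, $w\in\C$, the part of $\vec\Phi(1,\cdot)$ that does not contain $\bar z$, and add $w^nf$. Call the result $(q,r)$, and let $D=w\partial_w$. An index $d$ will denote the coefficient of $w^d$, and all identities are meant modulo $w^{n+1}$. When terms containing $\bar z$ are dropped, $(\Theta,\Omega,Z,\bar Z)$ reduces to $(1,0,-i\la z,0)$. So \eqref{residual} and \eqref{G} give
\begin{equation}\label{qr}
q''=q-\la Dq-2q^2r,\qquad r''=r+\la Dr-2r^2q,\qquad q_0=r_0=Q .
\end{equation}
All coefficients decay exponentially and satisfy the vertex conditions. A tilde will denote the effect of the symmetry $(q,r,\la)\mapsto(r,q,-\la)$ of \eqref{qr}.

\smallskip
\emph{Step 2: reduction to the vertex.}
We use the Lax pair of \cite{ZS} in Riccati form. Fix an edge, and let now $\ka$ be any number with $\re\ka\ge0$. The equation
\[
m'=\ka m+q+rm^2
\]
has a solution $m=\sum m_dw^d$ with $m_0=-Q/(\ka+T)$ and exponentially decaying coefficients. Indeed, for $d\ge1$ it prescribes $m_d'-(\ka+2Qm_0)m_d$ as a known decaying function, and we integrate from infinity. Set
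\[
\mathcal T=(\ka^2-1+2qr+\la D)m+\ka q+q'+(\ka r-r')m^2 .
\]
Differentiating, and using \eqref{qr},
\[
\mathcal T'-(\ka+2rm)\mathcal T=(q''-q+\la Dq+2q^2r)-(r''-r-\la Dr+2r^2q)m^2=0 .
\]
The coefficients of $\mathcal T$ tend to zero at infinity, while no nonzero solution of $g'=(\ka+2Qm_0)g$ does. By induction on the degree, $\mathcal T=0$.

At $x=0$ define
\[
\rho=qr,\qquad S=\la\frac{Dq}{q}+\rho-\beta,\qquad F=\frac{q'}q+\tau,
\]
and correspondingly $\tilde S,\tilde F$. We have $\rho_0=\beta$, and $S,\tilde S,F,\tilde F$ have no constant term. By the vertex conditions $\rho,S,\tilde S$ do not depend on the edge, while $F$ and $\tilde F$ have zero sum over the edges. Also
\begin{equation}\label{rho}
\la D\rho=\rho(S-\tilde S).
\end{equation}
Put $K=\ka+\tau$ and $m|_{x=0}=-q(1+y)/K$, so that $y_0=0$. Then $\mathcal T=0$ becomes
\begin{equation}\label{riccati}
(\ka^2-1+\la D)y=-S+KF-\frac{\rho\tilde F}{K}(1+y)^2+\rho y^2-(S-\rho+\beta)y .
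\end{equation}

If $\ka^2=1-d\la$, the left side is $\la(D-d)y$. The coefficients of $w,\dots,w^{d-1}$ then determine $y_1,\dots,y_{d-1}$, and the coefficient of $w^d$ gives a constraint on every edge:
\begin{equation}\label{obstruction}
\OO_d(\ka):=-S_d+KF_d-\frac\beta K\tilde F_d+\NN_d(\ka)=0 .
\end{equation}
Here $\NN_d$ is a polynomial with rational coefficients in $\beta$, $K^{\pm1}$, $\la^{-1}$ and the coefficients of $\rho,S,F,\tilde F$ of degree less than $d$, and $\NN_1=0$. These constraints play the role of the global relation of \cite{Fokas}. Let
\[
a_d=\sqrt{1-d\la},\qquad b_d=\sqrt{1+d\la},\qquad K_d=a_d+\tau,\qquad L_d=b_d+\tau,
\]
with $a_n=ik$. We have obtained
\begin{equation}\label{system}
\OO_d(a_d)=\tilde\OO_d(b_d)=0\qquad(1\le d\le n).
\end{equation}
Since $a_n$ is imaginary, $\ka=-a_n$ is admissible as well, and there is one more condition on every edge:
\begin{equation}\label{extra}
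\OO_n(-a_n)=0 .
\end{equation}

Recall that $K_1L_1=\beta$. For $d=1$, summing \eqref{system} over the edges and using \eqref{rho}, we find
\begin{equation}\label{first}
S_1=\tilde S_1=\rho_1=0,\qquad F_1=L_1\zeta,\qquad\tilde F_1=K_1\zeta,\qquad\zeta\in\ZZ .
\end{equation}
Here $\zeta\ne0$, because $(F_1,\tilde F_1)=z\xi'(0)/\sqrt\beta$. For $d\ge2$, the sum of \eqref{system} over the edges determines $S_d$ and $\tilde S_d$, and \eqref{rho} determines $\rho_d$. Then $(F_d,\tilde F_d)$ solves on each edge a linear system with matrix
\begin{equation}\label{matrix}
\begin{pmatrix}K_d&-\beta/K_d\\-\beta/L_d&L_d\end{pmatrix},
\end{equation}
which is invertible because the second determinant in \eqref{dets} is nonzero at $E=d\la$. So \eqref{system} expresses everything in terms of $\zeta$. The left sides of \eqref{extra} become $N$ homogeneous polynomials $\mathcal P_1,\dots,\mathcal P_N$ of degree $n$ on $\ZZ$, whose coefficients are rational over $\mathbb Q$ in $\tau,\la,a_d,b_d$. It remains to show that they have no common zero $\zeta\neq0$.

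\smallskip
\emph{Step 3: the case $n=2$.}
Let $K=\tau\pm ik$ and $P=|K|^2=2\la-\beta$, so that $K^2=2\tau K-P$ and $P>\tau^2$. On the edge $j$ put $c_j=\beta\zeta_j^2/\la^2$. From \eqref{riccati} and \eqref{first} we get $y_1=-\zeta_j(L_1K-\beta K_1/K)/\la$, and
\begin{align*}
\NN_2=\beta y_1^2-\frac{2\beta}K\tilde F_1y_1
&=c_j\Big(L_1K-\frac{\beta K_1}{K}\Big)\Big(L_1K+\frac{PK_1}K\Big)\\
&=c_j\Big(2\tau L_1^2K-\frac{2\tau\beta K_1^2}{K}-W\Big),
\end{align*}
where
\[
W=PL_1^2-\beta K_1^2-\beta(P-\beta)=(L_1-K_1)^2(\beta+\la).
\]
The last equality follows from $K_1L_1=\beta$, $2\la=(L_1-K_1)(L_1+K_1-2\tau)$ and $L_1(L_1-2\tau)=\beta+\la$. By symmetry $\tilde\NN_2(b_2)$ has the same final form, with $K_1$ and $L_1$ exchanged, $K$ replaced by $L_2$, and $W$ replaced by $\tilde W=(L_1-K_1)^2(\beta-\la)$.

Put $X_j=F_2+2\tau L_1^2c_j$ and $\tilde X_j=\tilde F_2+2\tau K_1^2c_j$ on the edge $j$. The conditions of degree two are
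\begin{equation}\label{two}
KX_j-\frac\beta K\tilde X_j=S_2+Wc_j\quad(K=\tau\pm ik),\qquad
L_2\tilde X_j-\frac\beta{L_2}X_j=\tilde S_2+\tilde Wc_j .
\end{equation}
The difference of the first two gives $\tilde X_j=-PX_j/\beta$. Summing over $j$ we obtain $(K_1^2+PL_1^2/\beta)\sum c_j=0$. Thus $c_j,X_j,\tilde X_j$ all have zero sum, and $S_2=\tilde S_2=0$. The first equation in \eqref{two} now says $2\tau X_j=Wc_j$, and the last one becomes
\[
c_j\Big[\tilde W+\frac W{2\tau}\Big(\frac{PL_2}\beta+\frac\beta{L_2}\Big)\Big]=0 .
\]
Since $PL_2/\beta+\beta/L_2\ge2\sqrt P>2\tau$ and $W>0$, the bracket exceeds $W+\tilde W=2\beta(L_1-K_1)^2>0$. Hence $\zeta=0$, a contradiction.

\smallskip
\emph{Step 4: analytic continuation for $n\ge3$.}
Take $a=a_1$ as the parameter. The functions
\[
\la=1-a^2,\qquad b_d=\sqrt{1+d\la},\qquad s=a+b_1,\qquad \tau=\tfrac14\big(\sqrt{16-3s^2}-s\big)
\]
are holomorphic near $[-1,1]$, because $0\le s\le2$ on this segment. With $\hat a_d=\sqrt{1-1/d}$, the range $\tau_n<\tau<\tau_{n-1}$ is the interval $\hat a_{n-1}<a<\hat a_n$. Write
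\[
a_d=\sqrt d\,\sqrt{a-\hat a_d}\,\sqrt{a+\hat a_d},
\]
with principal roots for $\im a>0$, and continue all the formulas of Step 2 from this interval to $a=-1$, passing just above the real axis. All $a_d$ extend holomorphically to a neighbourhood of $a=-1$, and $a_d(-1)=-1$. There $\beta=(a+1)+O((a+1)^2)$, and as $a\to-1$
\begin{equation}\label{expansion}
\la=2\beta+O(\beta^2),\quad K_d=(d-\tfrac12)\beta+O(\beta^2),\quad L_d\to2,\quad\tau-a_n\to2 .
\end{equation}

We run the recursion with $\beta\zeta$ in place of $\zeta$, for bounded $\zeta$. Thus $F_1=2\beta\zeta+O(\beta^2)$ and $\tilde F_1=O(\beta^2)$. We claim that for $2\le d\le n$
\begin{equation}\label{orders}
S_d,\ \tilde S_d,\ \rho_d,\ \tilde F_d=O(\beta^3),\qquad F_d=O(\beta^2).
\end{equation}
Assume this in the degrees $2,\dots,d-1$, and consider \eqref{riccati} at $\ka=a_d$. In degrees less than $d$, both $K_dF$ and $\rho\tilde F/K_d$ are $O(\beta^2)$. Hence, successively, $y_1,\dots,y_{d-1}=O(\beta)$, and then every term of $\NN_d(a_d)$ is $O(\beta^3)$. The same argument applies to $\tilde\NN_d(b_d)$, because $L_d\tilde F$ and $\rho F/L_d$ are $O(\beta^2)$ in those degrees. It follows that $S_d,\tilde S_d=O(\beta^3)$, and $\rho_d=O(\beta^3)$ by \eqref{rho}. Written for the unknowns $(\beta F_d,\tilde F_d)$, the system \eqref{matrix} has right side $O(\beta^3)$, and its matrix tends to
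\[
\begin{pmatrix}d-\frac12&-(d-\frac12)^{-1}\\-\frac12&2\end{pmatrix}.
\]
The determinant is $(2d-1)-(2d-1)^{-1}\ne0$, which proves \eqref{orders}.

Now take $\ka=-a_n$ in \eqref{riccati} and divide by $\beta$. By \eqref{expansion} and \eqref{orders}, on the edge $j$ the equation tends, coefficient by coefficient, to
\[
2(D-n)y=4\zeta_jw+y^2 .
\]
So $y_d\to-p_d\zeta_j^d$ for $d<n$, where
\[
p_1=\frac2{n-1},\qquad p_d=\frac1{2(n-d)}\sum_{e=1}^{d-1}p_ep_{d-e}\quad(2\le d<n).
\]
All the $p_d$ are positive. The coefficient of $w^n$ gives
\begin{equation}\label{limit}
\lim_{a\to-1}\beta^{n-1}\mathcal P_j(\zeta)=\Big(\sum_{e=1}^{n-1}p_ep_{n-e}\Big)\zeta_j^n,\qquad j=1,\dots,N .
\end{equation}
These limiting polynomials have no common zero except $\zeta=0$.

Use $\zeta_1,\dots,\zeta_{N-1}$ as coordinates on $\ZZ$. By the main theorem of elimination theory, $N$ forms of degree $n$ have a nontrivial common zero if and only if their coefficients annihilate a certain finite family of homogeneous polynomials over $\mathbb Q$. By \eqref{limit}, one of these, evaluated on the $\mathcal P_j$, is a meromorphic function $\Delta(a)$ that does not vanish identically. It is holomorphic at each point of $(\hat a_{n-1},\hat a_n)$, and it is algebraic over $\mathbb Q(a)$. So $\sum_i\pi_i(a)\Delta(a)^i=0$ for some $\pi_i\in\mathbb Q[a]$ with $\pi_0\ne0$. Condition \eqref{fgr} can fail only at zeros of $\Delta$, and these are zeros of $\pi_0$. They are finitely many and algebraic, and so are the corresponding values of $\tau$.
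\end{proof}

\section{Asymptotic stability of the $N$ tail state}

Let $\mathcal X$ be the set made of the frequencies $\om_1,\om_2,\dots$ and of the frequencies $\om_0/\tau^2$ for which $\tau$ is one of the exceptions in Theorem \ref{th1}. Then $\mathcal X$ has finitely many points in every bounded interval, $\mathcal X/\alpha^2$ consists of algebraic numbers, and $\om_1$ is the only point of $\mathcal X$ below $\om_2$.

\begin{theorem}\label{th2}
Let $N\ge2$, $\alpha<0$ and $\om_*>\alpha^2/N^2$, with $\om_*\notin\mathcal X$. For every $\ve>0$ there is $\delta>0$ with the following property. If $\Psi$ solves \eqref{nls}, $\Psi(0)\in\EE$ and $\|\Psi(0)-\Psi^0_{\om_*}\|_{H^1}<\delta$, then there are real $C^1$ functions $\theta(t),\om(t)$ and a frequency $\om_+$, with $|\om_+-\om_*|<\ve$, such that, as $t\to+\infty$,
\[
\om(t)\to\om_+,\qquad\dot\theta(t)\to\om_+,\qquad e^{-i\theta(t)}\Psi(t)\to\Psi^0_{\om_+} .
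\]
The last limit holds uniformly on bounded subsets of $\GG$ and weakly in $\EE$. Moreover, if $n$ is defined by $\om_{n-1}<\om_*<\om_n$, then
\begin{equation}\label{integrated}
\int_0^\infty\big\|e^{-cx}\big(e^{-i\theta(t)}\Psi(t)-\Psi^0_{\om(t)}\big)\big\|_{H^1}^{2n}\,dt<\ve ,
\end{equation}
where $c>0$ depends only on $N,\alpha,\om_*$.
\end{theorem}

\begin{proof}
We work with the rescaled solution $u$. Let $A\ge2/\gamma$ be a large number, to be fixed in Step 5, and let $\ve\le A^{-2}$. The constants implied in $\lesssim$ and $O(\cdot)$ are independent of $A$, $\ve$ and time. By \eqref{orbital} we may assume that $u(t)$ is within $\ve$ of the orbit of $Q$ for all $t\in\R$.

\smallskip
\emph{Step 1: modulation.}
The differential of $(\theta,\om,z)\mapsto e^{i\theta}\Phi(\om,z)$ at $(0,1,0)$ is an isomorphism onto the real space $\{f:\vec f\in\Ran\Pi\}$. By the implicit function theorem we can write, for all $t$,
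\[
u=e^{i\theta}\big(\Phi(\om,z)+\eta\big),\qquad\Pi\vec\eta=0,\qquad|\om-1|+|z|+\|\eta\|_{H^1}\lesssim\ve .
\]
The parameters are $C^1$, because $u\in C^1(\R,\EE^*)$ and $\Ran\Pi^*\subset D(\LL)$. The equation for $\eta$ is
\begin{equation}\label{eta}
i\eta_t=(H+\dot\theta)\eta-\FF(\Phi+\eta)+\FF(\Phi)+R+M,
\end{equation}
where
\[
M=(\dot\theta-\Theta)\Phi-i(\dot\om-\Omega)\partial_\om\Phi-iD_z\Phi[\dot z-Z].
\]
Set
\begin{gather*}
\mathsf m=|\dot\theta-\Theta|+|\dot\om-\Omega|+|\dot z-Z|,\qquad \ell=\|e^{-\gamma x}\eta\|_2,\\
v=e^{-x/A}\eta,\qquad X=\|v'\|_2+\ell .
\end{gather*}
In vector form \eqref{eta} reads
\begin{equation}\label{vector}
i\vec\eta_t=\LL\vec\eta+\sigma_3(\vec R+\vec M+\vec B),\qquad|B|\lesssim(\ve+\mathsf m)|\eta| .
\end{equation}
Evaluating $\Phi$ and its derivatives at $(1,0)$, we get $\sigma_3\vec M=M_0+O_Y(\ve\mathsf m)$, where $M_0\in\Ran\Pi$ has norm comparable to $\mathsf m$. Applying $\Pi$ to \eqref{vector} gives $\mathsf m\lesssim|z|^n+\ve\mathsf m+(\ve+\mathsf m)\ell$. Hence
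\begin{equation}\label{mod}
\mathsf m+\|M\|_Y+\|R\|_Y\lesssim|z|^n+\ve\ell,\qquad |B|\lesssim\ve|\eta|,
\end{equation}
and
\begin{equation}\label{zdot}
\dot z=-i\la z+O\big(\ve(|z|+\ell)\big).
\end{equation}

The trace inequality on $[0,1]$ gives $|\eta(0)|^2\lesssim\ell X$. Therefore $|v(x)|\lesssim(1+x)^{1/2}X$, and
\begin{equation}\label{local}
\begin{gathered}
\|\eta\|_{L^2(x<2A)}\lesssim AX,\qquad\|\eta'\|_{L^2(x<2A)}\lesssim X,\\
\|e^{-\gamma x}(1+x)(|\eta|+|\eta'|)\|_2\lesssim X .
\end{gathered}
\end{equation}
For $t_1>0$ we denote by $\|\cdot\|_{t_1}$ the norm of $L^2(0,t_1)$.

\smallskip
\emph{Step 2: the virial inequality.}
Rewrite \eqref{eta} as
\begin{equation}\label{eta2}
i\eta_t=(H+\dot\theta)\eta-\FF(\eta)+h .
\end{equation}
Since $|\FF(\Phi+\eta)-\FF(\Phi)-\FF(\eta)|\lesssim e^{-2\gamma x}|\eta|$, we have $\|e^{\gamma x}h\|_2\lesssim\ell+|z|^n$. Let
\[
\varphi=\frac A2(1-e^{-2x/A}),\qquad\Lambda\eta=2\varphi\eta'+\varphi'\eta,\qquad I=\im\int\varphi\,\bar\eta\,\eta' .
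\]
Then $|I|\lesssim A\ve^2$ and $\dot I=\re\int i\eta_t\overline{\Lambda\eta}$. Integrating by parts, with $\varphi(0)=0$ and the vertex conditions, we obtain
\[
\dot I=2\|v'\|_2^2-N\Big(\tau+\frac1A\Big)|\eta(0)|^2-I_4+\re\int h\,\overline{\Lambda\eta},\qquad I_4=\int e^{2x/A}|v|^4 .
\]
For solutions in $\EE$ this is justified by applying $(1+H/j)^{-1}$ to \eqref{eta2} and letting $j\to\infty$ in the time-integrated identity, since all terms on the right of \eqref{eta2} other than $H\eta$ are in $C(\R,L^2)$.

As in \cite{KMM}, we integrate by parts in $I_4$. The vertex term is nonpositive, so
\[
I_4\le2A\int e^{2x/A}|v|^3|v'|\le2A\|\eta\|_\infty I_4^{1/2}\|v'\|_2 .
\]
Thus $I_4\lesssim A^2\ve^2\|v'\|_2^2$, and $I_4\le\|v'\|_2^2$ for large $A$. By \eqref{local} we conclude that $\dot I\ge\|v'\|_2^2-C(\ell+|z|^n)X$. Integration in time gives
\begin{equation}\label{est1}
\|X\|_{t_1}\lesssim A^{1/2}\ve+\|\ell\|_{t_1}+\big\||z|^n\big\|_{t_1}.
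\end{equation}

\smallskip
\emph{Step 3: local decay.}
Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\chi_A=\chi(x/A)$ and $U=\chi_A\vec\eta$. Then
\begin{equation}\label{U}
iU_t=\LL U+\chi_A\sigma_3(\vec R+\vec M)+B_A,
\end{equation}
where $B_A=\sigma_3(\chi_A\vec B+2\chi_A'\vec\eta\,'+\chi_A''\vec\eta)$. By \eqref{mod}, \eqref{local} and $\ve\le A^{-2}$,
\begin{equation}\label{BA}
\|B_A\|_2\lesssim A^{-1}X .
\end{equation}
Since $\Pi\vec\eta=0$, \eqref{local} also gives $\|\Pi U\|_2\lesssim\|e^{-\gamma x}(1-\chi_A)\eta\|_2\lesssim A^{-1}X$.

For functions supported in $\{x\le2A\}$, the Hilbert norm $\|f\|_*=\|\min(e^{\gamma x},A^{1/2})f\|_2$ controls $\|f\|_1$ uniformly in $A$. In this norm the source in \eqref{U} is $O(|z|^n+A^{-1/2}X)$. Let $\vartheta(t)$ be a smooth cutoff, equal to $1$ on $[0,t_1]$ and supported in $[-1,t_1+1]$, with $|\vartheta|+|\dot\vartheta|\lesssim1$. The Fourier transform
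\[
\hat U(E)=\int_\R e^{iEt}\vartheta(t)U(t)\,dt
\]
has bounded support in $x$ and lies in the form domain. By \eqref{U}, $(E-\LL)\hat U(E)$ is the transform of $i\dot\vartheta U$ plus $\vartheta$ times the source. In particular $\hat U(E)\in D(\LL)$. We apply Lemma \ref{apriori} for each $E$, and then Plancherel's theorem. The two additional unit time intervals contribute $O(A^{1/2}\ve)$, because $X+|z|+\|\eta\|_2\lesssim\ve$. The result is
\begin{equation}\label{est2}
\|\ell\|_{t_1}\lesssim A^{1/2}\ve+\big\||z|^n\big\|_{t_1}+A^{-1/2}\|X\|_{t_1}.
\end{equation}

\smallskip
\emph{Step 4: damping of the internal mode.}
This step is needed only for $n\ge2$. Let $J\in\C^N$ have components $J_l=[U,g_l]$. Then
\[
|J|\lesssim A^{1/2}\|U\|_2\lesssim\min(A^{1/2}\ve,\,A^{3/2}X).
\]
We have $[M_0,g_l]=0$, because $\LL-n\la$ maps $\Ran\Pi$ onto itself. Also $\|(1-\chi_A)f\|_1\lesssim e^{-\gamma A}\|f\|_Y$ and $\|G_\om(z)-G(z)\|_Y\lesssim\ve|z|^n$. So \eqref{U}, \eqref{G} and \eqref{BA} give
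\[
i\dot J=n\la J+\Gamma(z)+\Gamma^-(z)+O\big(A^{-1/2}(X+|z|^n)\big),
\]
where $\Gamma^-_l(z)=-[\sigma_1\overline{G(z)},g_l]$. The polynomials $\overline\Gamma$ and $\Xi=\Gamma^-\cdot\overline\Gamma$ are homogeneous in $\bar z$, of degrees $n$ and $2n$. By \eqref{zdot},
\[
\frac d{dt}\overline\Gamma=in\la\overline\Gamma+O\big(\ve(X+|z|^n)\big),\qquad
\frac d{dt}\Xi=2in\la\,\Xi+O\big(\ve(X+|z|^n)^2\big).
\]
Since $\ve|J|\lesssim A^{-1/2}X$, we obtain
\[
\frac d{dt}\Big(iJ\cdot\overline\Gamma-\frac{\Xi}{2in\la}\Big)=|\Gamma(z)|^2+O\big(A^{-1/2}(X+|z|^n)^2\big).
\]
By Theorem \ref{th1} and homogeneity, $|z|^n\lesssim|\Gamma(z)|$. Integrating, we find for large $A$
\begin{equation}\label{est3}
\big\||z|^n\big\|_{t_1}\lesssim A^{1/4}\ve+A^{-1/4}\|X\|_{t_1}.
\end{equation}

\smallskip
\emph{Step 5: convergence.}
Together, \eqref{est1}, \eqref{est2} and \eqref{est3} give $\|X\|_{t_1}\lesssim A^{1/2}\ve+A^{-1/4}\|X\|_{t_1}$. We fix $A$ large and let $t_1\to\infty$:
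\begin{equation}\label{final}
\int_0^\infty\big(X^2+|z|^{2n}\big)\,dt\lesssim A\ve^2 .
\end{equation}
The functions $|z|^{2n}$ and $\ell^2$ have bounded derivatives, the second because $\eta$ is bounded in $\EE$ and $\eta_t$ in $\EE^*$. Hence $z\to0$ and $\ell\to0$. Being bounded in $\EE$, $\eta$ tends to zero weakly and locally uniformly.

By \eqref{eta2},
\[
\frac d{dt}\|\eta\|_2^2=2\im\int h\bar\eta=O\big(\ell(\ell+|z|^n)\big),
\]
which is integrable. So $\|\eta\|_2$ has a limit. Conservation of mass gives
\[
\|u(0)\|_2^2=N\big(\sqrt{\om(t)}-\tau\big)+\|\eta(t)\|_2^2+o(1),
\]
so $\om(t)$ has a limit $\om_+$, with $|\om_+-1|\lesssim\ve$. By \eqref{mod}, $\dot\theta\to\om_+$. Finally $\|e^{-\gamma x}(e^{-i\theta}u-Q_\om)\|_{H^1}\lesssim|z|+X$ and $X\lesssim1$, so \eqref{final} bounds the integral in \eqref{integrated}. Going back to $\Psi$ and renaming $\ve$ completes the proof.
\end{proof}

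Three comments are in order. First, the convergence cannot hold in the norm of $\EE$. By \eqref{orbital}, applied backwards in time, a solution that approaches an orbit in that norm lies on it.

Second, consider the regime of \cite{ACFN}, in which $\Psi^0_\om$ minimizes the action on the natural constraint. Comparison with a soliton placed far out on one edge gives $N\int_\tau^1(1-t^2)\,dt\le2\int_0^1(1-t^2)\,dt$, hence $\tau>\frac23(1-\frac2N)$. This bound exceeds $\tau_2\approx0.065$ when $N\ge3$, and exceeds $\tau_1\approx0.437$ when $N\ge6$. So Theorem \ref{th2} covers all these cubic ground states when $N\ge6$, and all but at most one when $N=3,4,5$.

Third, the theorem applies whenever $\om_*/\alpha^2$ is transcendental.

\section{Conclusions}

For the cubic NLS on a star graph, the orbital stability of the $N$ tail state has been strengthened to asymptotic stability, for any number of edges, any attractive vertex and all frequencies outside a discrete set. Below $\om_1$ there is no internal mode, and the perturbation simply leaves the vertex. Between $\om_{n-1}$ and $\om_n$, $n\ge2$, mass oscillates among the edges, and the oscillation is damped through its $n$-th harmonic. Integrability was used only on the single edges, where it reduces the computation of the damping to a finite recursion.

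Some questions are not settled here. The thresholds $\om_n$ are excluded: at $\om_1$ the linearization has a resonance, and at the others a harmonic falls on the edge of the essential spectrum. We do not know whether the finite sets in Theorem \ref{th1} are empty, and we do not claim that stability fails at any point of $\mathcal X$. We have not obtained pointwise decay rates, or a description of the radiation far from the vertex. Finally, other powers $\mu$ would require a substitute for the explicit solutions of Section 2 and for the Lax pair.

\begin{thebibliography}{99}
\bibitem{ACFN} Adami R., Cacciapuoti C., Finco D., Noja D., {\it Stationary states of NLS on star graphs}, {\it EPL}, {\bf 100} (2012) 10003; arXiv:1104.3839.
\bibitem{ACFN3} Adami R., Cacciapuoti C., Finco D., Noja D., {\it J. Differential Equations}, {\bf 257} (2014) 3738; arXiv:1206.5201.
\bibitem{ACFN4} Adami R., Cacciapuoti C., Finco D., Noja D., {\it J. Differential Equations}, {\bf 260} (2016) 7397; arXiv:1509.01810.
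\bibitem{AG} Angulo Pava J., Goloshchapova N., {\it Discrete Contin. Dyn. Syst.}, {\bf 38} (2018) 5039; arXiv:1711.08377.
\bibitem{K} Kairzhan A., {\it Proc. Amer. Math. Soc.}, {\bf 147} (2019) 2911; arXiv:1712.02773.
\bibitem{Noja} Noja D., {\it Phil. Trans. R. Soc. A}, {\bf 372} (2014) 20130002.
\bibitem{LZ} Li Z., Zhao L., arXiv:1503.06105 (2015).
\bibitem{DP} Deift P., Park J., {\it Int. Math. Res. Not.}, (2011) 5505; arXiv:1006.4909.
\bibitem{MMS1} Masaki S., Murphy J., Segata J., {\it Anal. PDE}, {\bf 13} (2020) 1099.
\bibitem{CM1} Cuccagna S., Maeda M., {\it SIAM J. Math. Anal.}, {\bf 51} (2019) 4311.
\bibitem{MMS2} Masaki S., Murphy J., Segata J., arXiv:2008.11645 (2020).
\bibitem{Sigal} Sigal I.M., {\it Comm. Math. Phys.}, {\bf 153} (1993) 297.
\bibitem{Gang} Gang Z., arXiv:math/0610381 (2006).
\bibitem{KMM} Kowalczyk M., Martel Y., Mu\~noz C., {\it J. Eur. Math. Soc.}, {\bf 24} (2022) 2133.
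\bibitem{Martel} Martel Y., {\it Invent. Math.}, {\bf 237} (2024) 1253; arXiv:2312.11016.
\bibitem{CM2} Cuccagna S., Maeda M., {\it Ann. PDE}, {\bf 7} (2021) 16.
\bibitem{CM3} Cuccagna S., Maeda M., arXiv:2404.14287 (2024).
\bibitem{FOO} Fukuizumi R., Ohta M., Ozawa T., {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, {\bf 25} (2008) 837.
\bibitem{Kaup} Kaup D.J., {\it Phys. Rev. A}, {\bf 42} (1990) 5689.
\bibitem{HZ} Holmer J., Zworski M., {\it Nonlinearity}, {\bf 22} (2009) 1259.
\bibitem{ZS} Zakharov V.E., Shabat A.B., {\it Sov. Phys. JETP}, {\bf 34} (1972) 62.
\bibitem{Fokas} Fokas A.S., {\it Comm. Math. Phys.}, {\bf 230} (2002) 1.
\end{thebibliography}

\end{document}
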